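\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ABMod}{{}^{A}_{B}\mathrm{Mod}}

\title[Levi-Civita connections on quantum flag manifolds]
{A short proof of the Levi-Civita theorem for the irreducible quantum flag
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
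We give a short proof of the theorem of Bhowmick, Ghosh, Krutov and
\'O~Buachalla that every real covariant metric on the Heckenberger--Kolb
calculus of an irreducible quantum flag manifold $B$ has a unique covariant
Levi-Civita connection. The new step is that a covariant connection is
automatically a bimodule connection, because the cotangent space of the calculus
is $B^+/(B^+)^2$. This removes Hermitian metrics, Chern connections and
factorizability from the argument, and the metric need not be real.
\end{abstract}

\maketitle

\section{Introduction}

In the noncommutative Riemannian geometry of Beggs and Majid (\cite{BM}), a
metric on a differential calculus over an algebra $B$ is a nondegenerate element
$g$ of $\Omega^1\otimes_B\Omega^1$. A Levi-Civita connection for $g$ is a
torsionless connection $\nabla$ on $\Omega^1$ with $\nabla g=0$. To define
$\nabla g$ one needs $\nabla$ to be a bimodule connection, that is, to obey a
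twisted Leibniz rule for the right action of $B$. This is automatic on a
manifold, but not on a noncommutative algebra.

We consider the irreducible quantum flag manifolds $\cO_q(G/L_S)$ with the
calculi of Heckenberger and Kolb (\cite{HK,HKdR}). Levi-Civita connections were
found by Majid for the standard quantum sphere (\cite{Maj}) and by Matassa for
the quantum projective spaces (\cite{Mat}). Bhowmick, Ghosh, Krutov and
\'O~Buachalla then proved that, on any irreducible quantum flag manifold, every
real covariant metric has a unique covariant Levi-Civita connection
(\cite[Theorem 6.14]{BGKO}). Their theorem has since been applied to the
Einstein condition (\cite{MatE}) and to the Yang--Baxter equation (\cite{CDOR}).

Most of the proof in \cite{BGKO} serves to produce a covariant bimodule
connection. The real metric is converted into Hermitian metrics on
$\Omega^{(1,0)}$ and $\Omega^{(0,1)}$. Factorizability of the complex structure
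gives holomorphic structures on these bimodules, the theory of \cite{BMChern}
gives two Chern bimodule connections, and a separate computation shows that they
are covariant. Covariant left connections had been constructed earlier, and
shown to be unique on simple objects, in \cite[Theorem 4.5]{DKOSS}. For line
modules, Carotenuto and \'O~Buachalla obtained the bimodule property from
principal connections (\cite{CO}). More recently, Carotenuto, Del Donno,
\'O~Buachalla and Razzaq found a formula for the flip map $\sigma$ of a given
covariant bimodule connection (\cite{CDOR}); they refer to \cite{BGKO} for the
bimodule property on the Heckenberger--Kolb one-forms.

Our observation is that the bimodule property requires no special construction.
Let $B^+$ be the augmentation ideal of $B=\cO_q(G/L_S)$ and let $\nabla$ be any
covariant connection on $\Omega^1$. We have to see that
\[
  \omega\otimes_B db\longmapsto \nabla(\omega b)-\nabla(\omega)b
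\]
is well defined. By Takeuchi's equivalence, this can be tested modulo $B^+$, that
is, at the base point. There the only relations among the differentials $db$ come
from the constants and from $(B^+)^2$, as on a classical variety. If
$b\in(B^+)^2$, then $\omega b$ vanishes to second order at the base point, so
$\nabla(\omega b)$ vanishes there by the left Leibniz rule. This is
Theorem~\ref{thm:bimodule}.

The remaining ideas are known, and we include their proofs. A covariant
connection is obtained by splitting a multiplication map, following Cuntz and
Quillen (\cite{CQ}). Its uniqueness, and the vanishing of its torsion and of
$\nabla g$, follow by comparing weights. This is the central character argument
of \cite{DKOSS} and \cite{BGKO} read modulo two, and it mirrors the classical
fact that a symmetric space has no nonzero invariant tensors of odd degree
(cf.~\cite{Nom}). The outcome is Theorem~\ref{thm:main}, which contains
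\cite[Theorem 6.14]{BGKO}. The proof rests on Takeuchi's equivalence and on three
first order facts from the construction of the calculus, stated in
Theorem~\ref{thm:HK}. It uses no result of \cite{BGKO}, no $\ast$-structure, and
none of the relations of $\Omega^2$.

\subsection*{Summary of the Paper}
Section~\ref{sec:prelim} fixes the definitions and recalls Takeuchi's
equivalence. In Section~\ref{sec:bimodule}, we construct covariant connections on
quantum homogeneous spaces and give a condition on the calculus under which they
are bimodule connections. In Section~\ref{sec:LC}, we check this condition for
the Heckenberger--Kolb calculi and prove the Levi-Civita theorem.

\section{Preliminaries}\label{sec:prelim}

We work with unital algebras over $\bC$ and write $\otimes$ for $\otimes_\bC$.
Hopf algebras have bijective antipodes. Coproducts and left coactions are written
$a\mapsto a_{(1)}\otimes a_{(2)}$ and $e\mapsto e_{(-1)}\otimes e_{(0)}$, and
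$\epsilon$ is the counit.

\subsection{Relative Hopf modules and Takeuchi's equivalence}\label{sub:tak}

Let $\pi:A\to H$ be a surjective map of Hopf algebras with $H$ cosemisimple. The
associated \emph{quantum homogeneous space} is the left $A$-comodule algebra
\[
  B=A^{\co(H)}=\{a\in A: a_{(1)}\otimes\pi(a_{(2)})=a\otimes 1\}.
\]
We put $B^+=B\cap\ker\epsilon$, and we call a map of left $A$-comodules
\emph{covariant}.

An object of the category $\ABMod$ is a left $B$-module and left $A$-comodule
$\cE$ whose action map $B\otimes\cE\to\cE$ is covariant. No finiteness condition
is imposed. A \emph{morphism} always means a covariant left $B$-linear map. A
\emph{covariant bimodule} is a $B$-bimodule in $\ABMod$ whose right action map is
covariant too. For an object $\cE$, the quotient $\Phi(\cE)=\cE/B^+\cE$ is a left
$H$-comodule through $[e]\mapsto\pi(e_{(-1)})\otimes[e_{(0)}]$.

\begin{thm}[{\cite[Theorems 1 and 2]{Tak}}]\label{thm:tak}
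The functor $\Phi$ is an equivalence from $\ABMod$ to the category of left
$H$-comodules.
\end{thm}

The faithful (co)flatness required in \cite{Tak} holds because $H$ is
cosemisimple; see also \cite{MS} and \cite[\S2.2]{HKdR}.

Suppose that $\cE$ is a covariant bimodule with $\cE B^+\subseteq B^+\cE$. Then
$B$ acts on $\Phi(\cE)$ from the right through $\epsilon$. Hence, for any object
$\cF$, we have an isomorphism of $H$-comodules
\begin{equation}\label{eq:tensor}
  \Phi(\cE\otimes_B\cF)=\Phi(\cE)\otimes_B\cF\cong\Phi(\cE)\otimes\Phi(\cF),
  \qquad [e\otimes_B f]\mapsto[e]\otimes[f].
\end{equation}

\begin{lem}\label{lem:split}
Let $p:\cE\to\cF$ be a surjective morphism.
\begin{enumerate}
\item There is a morphism $j:\cF\to\cE$ with $pj=\id$.
\item If $c:\cE\to\cG$ is a morphism and $\Phi(c)$ vanishes on $\ker\Phi(p)$,
then $c=\sigma p$ for some morphism $\sigma:\cF\to\cG$.
\end{enumerate}
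\end{lem}

\begin{proof}
The surjection $\Phi(p)$ splits since $H$ is cosemisimple, so (1) follows from
Theorem~\ref{thm:tak}. The image of $\Phi(\id-jp)$ lies in $\ker\Phi(p)$. In the
situation of (2) we therefore have $\Phi(c-cjp)=0$, and we can take $\sigma=cj$.
\end{proof}

\subsection{Calculi, metrics and connections}

A \emph{covariant differential calculus} on $B$ is a differential graded algebra
$(\Omega^\bullet,\wedge,d)$, generated by $\Omega^0=B$ and $dB$, with a degree
preserving left $A$-coaction which extends that of $B$ and makes $\wedge$ and $d$
covariant. In particular, $\Omega^1$ is spanned by the elements $a\,db$, and
$\wedge:\Omega^1\otimes_B\Omega^1\to\Omega^2$ is a surjective morphism. We call
$V=\Phi(\Omega^1)$ the \emph{cotangent space} and define
\[
  D:B\to V,\qquad D(b)=[db].
\]
This map is onto, since $[a\,db]=\epsilon(a)D(b)$.

A \emph{metric} consists of an element $g\in\Omega^1\otimes_B\Omega^1$ and a
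bimodule map $(~,~):\Omega^1\otimes_B\Omega^1\to B$ satisfying
\[
  ((\omega,~)\otimes_B\id)g=\omega=(\id\otimes_B(~,\omega))g
  \qquad\text{for all }\omega\in\Omega^1.
\]
It is \emph{covariant} if $(~,~)$ and $b\mapsto bg$ are covariant maps. In that
case $g$ is coinvariant, which is the only property of $g$ that we shall use.

A \emph{connection} on a left $B$-module $\cE$ is a linear map
$\nabla:\cE\to\Omega^1\otimes_B\cE$ with
$\nabla(be)=db\otimes_B e+b\nabla(e)$. When $\cE$ is a bimodule, $\nabla$ is a
\emph{bimodule connection} if there is a bimodule map
$\sigma:\cE\otimes_B\Omega^1\to\Omega^1\otimes_B\cE$, necessarily unique, with
\begin{equation}\label{eq:sigma}
  \sigma(e\otimes_B db)=\nabla(eb)-\nabla(e)b
  \qquad\text{for all }e\in\cE,\ b\in B.
\end{equation}
A bimodule connection on $\Omega^1$ induces the connection
\begin{equation}\label{eq:nabla2}
  \nabla^{(2)}(\omega\otimes_B\eta)=\nabla(\omega)\otimes_B\eta
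  +(\sigma\otimes_B\id)(\omega\otimes_B\nabla(\eta))
\end{equation}
on $\Omega^1\otimes_B\Omega^1$ (\cite[Theorem 3.78]{BM}).

\begin{defn}[\cite{BM}]
A connection $\nabla$ on $\Omega^1$ is torsionless if
$T_\nabla=\wedge\circ\nabla-d$ is zero. It is compatible with a metric
$(g,(~,~))$ if it is a bimodule connection and $\nabla^{(2)}g=0$. A connection
with both properties is a Levi-Civita connection for the metric.
\end{defn}

\section{Covariant connections as bimodule connections}\label{sec:bimodule}

In this section, $B$ is any quantum homogeneous space as in
Subsection~\ref{sub:tak}, and $\Omega^\bullet$ is a covariant differential
calculus on $B$. For an object $\cE$, we regard $B\otimes\cE$ and $\cE\otimes B$
as objects of $\ABMod$, with the tensor product coaction and with $B$ acting on
the first factor.

\begin{prop}\label{prop:exist}
Every object $\cE$ of $\ABMod$ has a covariant connection.
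\end{prop}

\begin{proof}
By Lemma~\ref{lem:split}(1), the multiplication map $B\otimes\cE\to\cE$ has a
section $j$ in $\ABMod$. Write $j(e)=\sum_i b_i\otimes e_i$ and put
$\nabla(e)=\sum_i db_i\otimes_B e_i$. This is a covariant map, because $j$ and
$d$ are. Since $j(be)=\sum_i bb_i\otimes e_i$ and $\sum_i b_ie_i=e$, we get
\[
  \nabla(be)=\sum_i\big((db)b_i+b\,db_i\big)\otimes_B e_i
  =db\otimes_B e+b\nabla(e).\qedhere
\]
\end{proof}

We now come to the main step.

\begin{thm}\label{thm:bimodule}
Assume that
\begin{equation}\label{eq:hyp}
  \Omega^1B^+\subseteq B^+\Omega^1
  \qquad\text{and}\qquad
  \ker D=\bC1\oplus(B^+)^2.
\end{equation}
Let $\cE$ be a covariant bimodule with $\cE B^+\subseteq B^+\cE$. Then every
covariant connection $\nabla$ on $\cE$ is a bimodule connection, and the
associated map $\sigma$ is covariant.
\end{thm}

\begin{proof}
Put $\cG=\Omega^1\otimes_B\cE$, and consider the covariant maps
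\begin{align*}
  p&:\cE\otimes B\to\cE\otimes_B\Omega^1, & p(e\otimes b)&=e\otimes_B db,\\
  c&:\cE\otimes B\to\cG, & c(e\otimes b)&=\nabla(eb)-\nabla(e)b.
\end{align*}
The map $p$ is left $B$-linear, and it is onto because
$e\otimes_B a\,db=p(ea\otimes b)$. The map $c$ is left $B$-linear because the two
terms $da\otimes_B eb$ in the expansion of $\nabla(aeb)-\nabla(ae)b$ cancel.

We claim that $\Phi(c)$ vanishes on $\ker\Phi(p)$. We have
$\Phi(\cE\otimes B)=\Phi(\cE)\otimes B$, and \eqref{eq:tensor} identifies
$\Phi(p)$ with $\id\otimes D$. Thus
\[
  \ker\Phi(p)=\Phi(\cE)\otimes\big(\bC1\oplus(B^+)^2\big).
\]
As $c(e\otimes1)=0$, it is enough to show that $\nabla(e)b$ and $\nabla(eb)$ lie
in $B^+\cG$ whenever $b\in(B^+)^2$. Moving $B^+$ to the left past $\cE$ and then
past $\Omega^1$ gives $\cG B^+\subseteq B^+\cG$, which deals with $\nabla(e)b$.
Similarly, $\cE(B^+)^2\subseteq(B^+)^2\cE$. So $eb$ is a sum of elements $xyf$
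with $x,y\in B^+$ and $f\in\cE$, and for each of them
\[
  \nabla(xyf)=(dx)y\otimes_B f+x\nabla(yf)\in B^+\cG,
\]
since $(dx)y\in B^+\Omega^1$. This proves the claim.

By Lemma~\ref{lem:split}(2), there is a covariant left $B$-linear map $\sigma$
with $\sigma p=c$, and this equation is \eqref{eq:sigma}. Finally, $\sigma$ is
right $B$-linear, since $p$ is onto and
\begin{align*}
  \sigma\big(e\otimes_B(db)a\big)
  &=\sigma\big(e\otimes_B d(ba)\big)-\sigma(eb\otimes_B da)\\
  &=\nabla(eb)a-\nabla(e)ba=\sigma(e\otimes_B db)\,a
\end{align*}
for all $e\in\cE$ and $a,b\in B$.
\end{proof}

\section{The Levi-Civita theorem for the Heckenberger--Kolb calculi}
\label{sec:LC}

\subsection{Irreducible quantum flag manifolds and their calculi}

Let $\fg$ be a complex simple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_r$ and root lattice $Q$. We scale the invariant form so
that short roots have squared length $2$. Let $q\in\bC^\times$ not be a root of
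unity; this includes the values $q\in\mathbb{R}\setminus\{-1,0,1\}$ of
\cite{BGKO}. The Drinfeld--Jimbo algebra $U_q(\fg)$ has the usual generators
$E_i,F_i,K_i^{\pm1}$, where $K_i$ is group-like and
$K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j$. Let $A=\cO_q(G)$ be the Hopf algebra
of matrix coefficients of its finite-dimensional type~$1$ modules.

Fix a simple root $\alpha_s$ whose coefficient in the highest root is $1$, and
put $S=\{1,\dots,r\}\setminus\{s\}$. Let $U_q(\fl_S)$ be the Hopf subalgebra
generated by all the $K_i^{\pm1}$ and by $E_j,F_j$ for $j\in S$. Restricting
functionals to $U_q(\fl_S)$ maps $A$ onto a Hopf algebra $H=\cO_q(L_S)$. It is
cosemisimple, since type~$1$ modules are semisimple over $U_q(\fl_S)$. The
\emph{irreducible quantum flag manifold} is
\[
  B=\cO_q(G/L_S)=A^{\co(H)}.
\]

We say that a vector $w$ in a left $H$-comodule has \emph{weight} $\mu\in Q$ if
\[
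  w_{(-1)}(K_i)\,w_{(0)}=q^{(\mu,\alpha_i)}w\qquad\text{for }i=1,\dots,r.
\]
Comodule maps preserve weights, and weights add under tensor products. Nonzero
vectors of distinct weights are linearly independent, as $q$ is not a root of
unity.

Heckenberger and Kolb showed that $B$ has exactly two irreducible
finite-dimensional covariant first order calculi (\cite[\S7]{HK}). The
\emph{Heckenberger--Kolb calculus} $\Omega^\bullet=\Omega^\bullet_q(G/L_S)$ is
the maximal prolongation of their direct sum (\cite{HKdR}). Let
$\beta_1,\dots,\beta_M$ be the positive roots in which $\alpha_s$ occurs; its
coefficient in each of them is $1$. We need the following facts.

\begin{thm}[\cite{HK,HKdR}]\label{thm:HK}
With the above notation:
\begin{enumerate}
\item $\Omega^1B^+=B^+\Omega^1$;
\item $V=\Phi(\Omega^1)$ has a basis of $2M$ vectors, of weights
$\pm\beta_1,\dots,\pm\beta_M$;
\item $\dim B^+/(B^+)^2\le 2M$.
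\end{enumerate}
\end{thm}

Statements (1) and (2) belong to the standard description of the one-forms, on
which \cite{BGKO} also relies; see \cite[\S7]{HK}, \cite[\S3.2]{HKdR} and
\cite[\S4]{DKOSS}. Heckenberger and Kolb give (2) in dual form: the quantum
tangent space $V^*$ has the root vectors $E_{\beta_i},F_{\beta_i}$ as a basis.
Statement (3) concerns only the algebra $B$. It is proved in \cite[\S6]{HK}, as a
step towards the classification by which the calculus is defined.

\subsection{Two consequences for the one-forms}

\begin{lem}\label{lem:cotangent}
The Heckenberger--Kolb calculus satisfies \eqref{eq:hyp}.
\end{lem}

\begin{proof}
The first condition holds by Theorem~\ref{thm:HK}(1). It gives
$D(xy)=[(dx)y+x\,dy]=0$ for $x,y\in B^+$. Since also $D(1)=0$, the map $D$
induces a surjection $B^+/(B^+)^2\to V$. This surjection is injective by
Theorem~\ref{thm:HK}(2) and (3).
\end{proof}

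Call an object $\cE$ of $\ABMod$ \emph{even} (respectively \emph{odd}) if
$\Phi(\cE)$ is spanned by weight vectors whose weights contain $\alpha_s$ with an
even (respectively odd) coefficient.

\begin{lem}\label{lem:parity}
The objects $B$, $\Omega^1\otimes_B\Omega^1$ and $\Omega^2$ are even, while
$\Omega^1$ and $\Omega^1\otimes_B\Omega^1\otimes_B\Omega^1$ are odd. Any morphism
between objects of opposite parity is zero.
\end{lem}

\begin{proof}
The space $\Phi(B)$ is spanned by $[1]$, which has weight $0$. By
\eqref{eq:tensor}, $\Phi$ sends the $k$-th tensor power of $\Omega^1$ to
$V^{\otimes k}$. By Theorem~\ref{thm:HK}(2), the coefficient of $\alpha_s$ in a
weight of $V^{\otimes k}$ is a sum of $k$ terms $\pm1$, so it has the parity of
$k$. The comodule $\Phi(\Omega^2)$ is a quotient of $V\otimes V$. Finally, if $f$
is a morphism between objects of opposite parity, then $\Phi(f)=0$ because it
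preserves weights, and so $f=0$ by Theorem~\ref{thm:tak}.
\end{proof}

\subsection{The Levi-Civita connection}

\begin{thm}\label{thm:main}
Let $\cO_q(G/L_S)$ be an irreducible quantum flag manifold. There is exactly one
covariant connection $\nabla$ on $\Omega^1_q(G/L_S)$. It is a torsionless
bimodule connection, and it is compatible with every covariant metric. In
particular, every covariant metric, real or not, has a unique covariant
Levi-Civita connection.
\end{thm}

\begin{proof}
Proposition~\ref{prop:exist} gives a covariant connection $\nabla$ on $\Omega^1$.
By Lemma~\ref{lem:cotangent} and Theorem~\ref{thm:bimodule}, it is a bimodule
connection with $\sigma$ covariant. Hence the map $\nabla^{(2)}$ of
\eqref{eq:nabla2} is defined and covariant.

Let $\nabla'$ be any covariant connection on $\Omega^1$, and let $(g,(~,~))$ be
any covariant metric. Consider the maps
\begin{align*}
  \nabla-\nabla'&:\Omega^1\to\Omega^1\otimes_B\Omega^1,\\
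  T_\nabla&:\Omega^1\to\Omega^2,\\
  \big(b\mapsto b\,\nabla^{(2)}g\big)&:B\to
  \Omega^1\otimes_B\Omega^1\otimes_B\Omega^1.
\end{align*}
The first two are covariant, and they are left $B$-linear by the Leibniz rules
for $\nabla$, $\nabla'$ and $d$. The third is left $B$-linear, and it is
covariant because $g$, and therefore $\nabla^{(2)}g$, is coinvariant. Thus each
is a morphism between objects of opposite parity, and vanishes by
Lemma~\ref{lem:parity}. We conclude that $\nabla'=\nabla$, $T_\nabla=0$ and
$\nabla^{(2)}g=0$.
\end{proof}

\begin{rem}
By uniqueness, $\nabla$ coincides with the sum of Chern connections constructed
in \cite{BGKO}. That paper also classifies the covariant metrics, which form a
two parameter family. This is a separate result, and it plays no part in the
proof above.
\end{rem}

\begin{rem}
Theorem~\ref{thm:bimodule} and Lemma~\ref{lem:cotangent} apply to every covariant
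bimodule $\cE$ over $\cO_q(G/L_S)$ with $\cE B^+=B^+\cE$. So the bimodule
property, proved for line modules in \cite{CO} and for one-forms in \cite{BGKO},
holds for all covariant connections on all such bimodules.
\end{rem}

\end{document}
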